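\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,mathtools,mathrsfs,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Can}{{}^{\omega}2}
\newcommand{\Seq}{{}^{<\omega}2}
\newcommand{\Baire}{{}^{\omega}\omega}
\newcommand{\D}{\mathscr{D}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\MALG}{\text{\rm\scshape Malg}}
\newcommand{\Rng}{\text{\rm\scshape Rng}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bGamma}{\boldsymbol{\Gamma}}
\newcommand{\Gd}{\mathbf{G}_{\delta}}
\newcommand{\Nbhd}{\boldsymbol{N}}
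\newcommand{\res}{{\upharpoonright}}
\newcommand{\conc}{{}^{\smallfrown}}
\newcommand{\eps}{\varepsilon}
\newcommand{\markdef}[1]{\textbf{#1}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ball}{B}
\DeclareMathOperator{\Sharp}{Shrp}

\begin{document}
\title[The density function in locally compact spaces]{Analytic sets of reals and the density function in locally compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E15, 28A05, 28A15}

\begin{abstract}
Let \(\mu\) be a nonzero, non-atomic Radon measure on a locally compact separable metric space.
We prove that every analytic \(S\subseteq(0;1)\) is the set of intermediate values of the density function of some compact set.
Andretta and Camerlo proved this for the coin-tossing measure on the Cantor space.
Here no relation between the metric and the measure is assumed, and Lebesgue's density theorem is allowed to fail.
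The main step is that every relatively compact open set is exhausted in measure by compact sets with no point of intermediate density.
We also determine the ranges of the everywhere defined density functions in \(\R^n\), and the complexity of the family of sets with a given range.
\end{abstract}
\maketitle

\section{Statement of the main results}

By a \markdef{Polish measure space} we mean a nonempty metric space \((X,d)\) whose topology is Polish, with a locally finite Borel measure \(\mu\) that is positive on nonempty open sets.
(The last condition can be arranged by passing to the support.)
The density of a measurable set \(A\) at a point \(x\) is
\[
\D_A(x)=\lim_{r\downarrow0}\frac{\mu(A\cap\Ball(x;r))}{\mu(\Ball(x;r))},
\]
where \(\Ball(x;r)\) is the open ball.
In the terminology of~\cite{ACC,AC}, the point \(x\) is \markdef{blurry} for \(A\) if the limit does not exist, and \markdef{sharp} if it exists and lies in \((0;1)\).
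A set without blurry points is \markdef{solid}, and a set without sharp points is \markdef{quasi-dualistic}.

The range of the partial function \(\D_A\) is always analytic.
Andretta and Camerlo~\cite[Theorem 5.1]{AC} showed that in the Cantor space with the coin-tossing measure, \(S\cup\{0,1\}\) is such a range for every analytic \(S\subseteq(0;1)\).
The main result of this paper (Theorem~\ref{th:main}) is that the same is true for all metrics and all non-atomic measures on a locally compact space:
\begin{quote}
\emph{If \(\mu\) is non-atomic and some point of \(X\) has a compact neighborhood, then for every analytic \(S\subseteq(0;1)\) there is a compact \(K\subseteq X\) with \(\ran\D_K=S\cup\{0,1\}\).}
\end{quote}
This covers every non-atomic Radon measure on \(\R^n\) or on a manifold, and every non-atomic Borel probability measure on a compact metric space, of finite or infinite dimension.
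We assume neither a doubling condition nor the validity of the density theorem.
Some hypothesis on atoms is needed, since an atom is never sharp.
We know of no earlier description of the ranges outside the Cantor space, even for the Lebesgue measure on \(\R\).

The difficulty is to prevent unwanted values.
In the Cantor space one can build with clopen sets, whose density is \(0\) or \(1\) everywhere.
In \(\R\) there are no nontrivial sets of this kind: there is a \(\delta>0\) such that every set which is neither null nor co-null has a point where its lower and upper densities lie in \([\delta;1-\delta]\) (see~\cite{Sze,Kur}).
Andretta, Camerlo, and Costantini~\cite{ACC} nevertheless constructed nontrivial quasi-dualistic subsets of \(\R^n\).
We show that in any non-atomic Polish measure space, every open set with compact closure is exhausted in measure by quasi-dualistic compact sets (Theorem~\ref{th:qdl}).
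These sets take the place of the clopen ones.

More than the range can be prescribed.
Every Borel function into \((0;1)\) is, up to a Borel isomorphism of its domain, the restriction of some \(\D_K\) to the sharp points (Theorem~\ref{th:Borel}).
The set \(K\) can be chosen to depend continuously on a parameter (Theorem~\ref{th:uniform}), and this yields the exact complexity of the family of sets with a given range (Theorem~\ref{th:range}).
Even in the Cantor space this improves on~\cite[Corollary 6.5]{AC}, where the reductions to the measure algebra for nonempty \(S\) are Borel rather than continuous.

The sets constructed in~\cite{AC} are solid.
This feature persists in all zero-dimensional spaces, locally compact or not, while in \(\R^n\) it can be obtained exactly when \(1/2\in S\) (Theorem~\ref{th:solid}).
We do not settle the case of spaces that are neither zero-dimensional nor locally compact at any point (Question~\ref{q:Polish}).

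\section{Notation and preliminaries}

Throughout the paper \((X,d,\mu)\) is a \emph{non-atomic} Polish measure space.
Our reference for descriptive set theory is~\cite{Kec}.

\subsection{Sequences and pointclasses}
For \(s\in\Seq\), its length is \(\lh s\), and \(\Nbhd_s\) is the set of its extensions in \(\Can\).
The sequence \(v\oplus p\) has \(v\) in the even places and \(p\) in the odd ones.
The section of a set \(R\) at \(z\) is \(R_{(z)}=\{y\mid(z,y)\in R\}\).
The differences of two analytic sets form the class \(2\)-\(\bSigma^1_1\).
A set in a pointclass \(\bGamma\) is \markdef{\(\bGamma\)-complete} if every \(\bGamma\) subset of \(\Can\) is a continuous preimage of it.

\subsection{The density function}
We write \(\underline{\D}_A\) and \(\overline{\D}_A\) for the lower and upper densities, \(\Sharp(A)\) for the set of sharp points, and \(\chi_A\) for the characteristic function of \(A\).
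The compact subsets of \(X\) with the Vietoris topology form the Polish space \(\KK(X)\).
The sets of finite measure, modulo null sets and with distance \(\mu(A\triangle B)\), form the Polish space \(\MALG\).

\begin{lemma}\label{lem:Borel}
The relation \(\D_A(x)=a\) is Borel in \(\KK(X)\times X\times[0;1]\) and in \(\MALG\times X\times[0;1]\).
For every measurable \(A\), the set \(\ran\D_A\) is analytic.
\end{lemma}

\begin{proof}
The quantity \(\mu(A\cap\Ball(x;r))\) is left continuous in \(r\), so only rational radii matter.
For fixed \(A\) and \(r\) it is lower semicontinuous in \(x\), so the graph of \(\D_A\) is Borel.
It is jointly Borel on \(\KK(X)\times X\) by Tonelli's theorem, and on \(\MALG\times X\) because it is continuous in the first variable.
\end{proof}

\subsection{Averaging operators}\label{subsec:averages}
Suppose that \(X\) is compact and \(\mu(X)=1\).
By the \markdef{weak} topology on \(L^\infty(\mu)\) we mean the weak\(^*\) topology.
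On closed balls it is compact and metrizable, and it is enough to test against continuous functions.
For \(r>0\) let \(k_r(x,y)=\max(r-d(x,y),0)\) and
\[
m_r(x)=\int k_r(x,y)\,d\mu(y),\qquad P_rf(x)=\frac1{m_r(x)}\int k_r(x,y)f(y)\,d\mu(y).
\]
Thus \(P_rf(x)\) is a weighted mean of \(f\) over \(\Ball(x;r)\).
The function \(m_r\) is continuous and positive, and we set \(M_r=r/\min m_r\).
The following facts hold for bounded measurable functions.
\begin{enumerate}[label={\upshape (P\arabic*)},leftmargin=3pc]
\item\label{P1}
\(P_rf\) is continuous, and \(\|P_rf\|_\infty\le M_r\|f\|_1\).
\item\label{P2}
If a bounded sequence \((f_n)\) converges weakly to \(f\), then \(P_rf_n\to P_rf\) uniformly.
\item\label{P3}
\(\int (P_rf)\,g\,m_r\,d\mu=\int f\,(P_rg)\,m_r\,d\mu\).
\item\label{P4}
If \(\D_A(x)=a\), then \(P_r\chi_A(x)\to a\) as \(r\downarrow0\).
\end{enumerate}
For~\ref{P1} and~\ref{P2}, note that \(x\mapsto k_r(x,\cdot)/m_r(x)\) is continuous from \(X\) to \(C(X)\), so \(P_r\) maps bounded families to equicontinuous ones.
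Property~\ref{P3} is the symmetry of \(k_r\), and~\ref{P4} follows from \(k_r(x,y)=\int_0^r\chi_{\Ball(x;t)}(y)\,dt\).

\section{Sets without sharp points}\label{sec:qdl}

This section is the technical core of the paper.

\begin{theorem}\label{th:qdl}
If \(U\subseteq X\) is open with compact closure and \(\eps>0\), then there is a quasi-dualistic compact set \(K\subseteq U\) with \(\mu(U\setminus K)<\eps\).
\end{theorem}

A compact \(K\subseteq U\) has density \(0\) at all points outside \(U\), and its densities at points of \(U\) are the same in \(X\) as in \(\Cl U\).
So we may replace \(X\) by \(\Cl U\) and normalize the measure.
\emph{For the rest of this section \(X\) is compact and \(\mu(X)=1\).}

The plan is to construct a bounded function which is weakly close to \(0\), but whose average is far from \(0\) on some small ball around \emph{each} point.
We cut \(X\) into finitely many pieces of small measure and give each piece a sign.
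Each piece comes with its own scale, at which its sign prevails around all of its points.
Adding such a function to a continuous one destroys any given candidate value of the density.

\subsection{Constructing one piece}
The next lemma provides a function \(\Theta\) whose superlevel sets are first approximations to the pieces.

\begin{lemma}\label{lem:spread}
Let \(\gamma,L>0\).
For all sufficiently small \(r\) there is a \(1\)-Lipschitz \(g\colon X\to\R\) such that \(\Theta=\log_2m_r+g/r\) satisfies
\[
\mu(\{s\le\Theta\le s+L\})\le\gamma\qquad\text{for all }s\in\R.
\]
\end{lemma}

\begin{proof}
Let \((p_j)_{j\ge1}\) be dense in \(X\), and let \(g=\sum_j2^{-j}t_j\,d(\cdot,p_j)\), where the \(t_j\) are independent and uniformly distributed in \([0;1]\).
Then \(g\) is \(1\)-Lipschitz.
Given \(x\ne y\), pick \(j\) such that \(\Delta=d(x,p_j)-d(y,p_j)\ne0\).
When the other coefficients are fixed, \(\Theta(x)-\Theta(y)\) is affine in \(t_j\), with slope \(2^{-j}\Delta/r\).
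So the probability that \(|\Theta(x)-\Theta(y)|\le L\) is at most \(2^{j+1}Lr/|\Delta|\), which tends to \(0\) with \(r\).
The diagonal is \(\mu\times\mu\)-null, as \(\mu\) is non-atomic.
By Fubini's theorem and dominated convergence, the expectation of
\[
(\mu\times\mu)(\{(x,y)\mid|\Theta(x)-\Theta(y)|\le L\})
\]
tends to \(0\) with \(r\).
This quantity bounds \(\mu(\{s\le\Theta\le s+L\})^2\) for every \(s\), so a suitable \(g\) exists once \(r\) is small.
\end{proof}

We now trim a superlevel set so that each remaining point sees enough of what remains.
The idea that symmetric interactions limit such an erosion, by way of an energy that counts boundary edges, is known from the study of cohesive sets and contagion in graphs~\cite{Mor}.
Here the energy is quadratic.
This produces a function \(f\) that is large only where needed, and is otherwise close to \(1\) on the piece.

\begin{lemma}\label{lem:erosion}
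Let \(r>0\) and \(s\in\R\), let \(g\) be \(1\)-Lipschitz, and let \(\Theta=\log_2m_r+g/r\).
There are a closed \(H\subseteq\{\Theta\ge s\}\) and a Borel \(f\colon X\to[-1;17]\) such that
\[
f=-1\text{ outside }H,\qquad P_rf\ge\tfrac12\text{ on }H,\qquad\int|f-1|\,2^\Theta\,d\mu\le2^{s+11}.
\]
\end{lemma}

\begin{proof}
Write \(P=P_r\) and \(w=2^{g/r}\), and define measures by \(d\nu=m_r\,d\mu\) and \(d\pi=w\,d\nu=2^\Theta d\mu\).
If \(d(x,y)<r\) then \(w(y)\le2w(x)\).
From this and~\ref{P3} we get, for bounded \(\varphi\ge0\),
\begin{equation}\label{eq:weight}
P(\varphi w)\le2w\,P\varphi\qquad\text{and}\qquad\int P\varphi\,d\pi=\int\varphi\,Pw\,d\nu\le2\int\varphi\,d\pi.
\end{equation}
Let \(E=\{\Theta<s\}\), so that \(\pi(E)\le2^s\).
On the weakly compact set of all \(e\) with \(\chi_E\le e\le1\), consider
\[
J(e)=\int\Bigl((1-e)(Pe)^2+\frac e{16}\Bigr)\,d\pi.
\]
By~\ref{P2} this functional is weakly continuous.
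Let \(e\) be a Borel minimizer, and put \(b=1-e\) and \(u=Pe\).
By~\eqref{eq:weight},
\[
J(e)\le J(\chi_E)\le\int P\chi_E\,d\pi+\frac{\pi(E)}{16}\le3\cdot2^s,
\]
and therefore
\begin{equation}\label{eq:small}
\int e\,d\pi\le48\cdot2^s,\qquad\int u\,d\pi\le96\cdot2^s.
\end{equation}

If \(0\le v\le b\), then \(e+tv\) is admissible for \(t\in[0;1]\).
Differentiating at \(t=0\) and using~\ref{P3},
\[
0\le\int\Bigl(-vu^2+2bu\,Pv+\frac v{16}\Bigr)w\,d\nu=\int v\Bigl(-u^2w+2P(buw)+\frac w{16}\Bigr)\,d\nu.
\]
Hence the last bracket is nonnegative almost everywhere on \(\{b>0\}\).
By~\eqref{eq:weight} it follows that \(b\) vanishes almost everywhere outside
\[
H=\bigl\{x\mid\Theta(x)\ge s\ \wedge\ u(x)^2\le4P(bu)(x)+\tfrac1{16}\bigr\}.
\]
This set is closed by~\ref{P1}.
After changing \(e\) on a null set, we have \(0\le e\le1\) everywhere and \(b=0\) outside \(H\).

Let \(f=-1+2b+16bu\).
Then \(-1\le f\le17\), and \(f=-1\) outside \(H\).
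At every point of \(H\),
\[
Pf=1-2u+16P(bu)\ge4u^2-2u+\tfrac34=\bigl(2u-\tfrac12\bigr)^2+\tfrac12\ge\tfrac12.
\]
Finally \(|f-1|\le2e+16u\), so \(\int|f-1|\,d\pi\le1632\cdot2^s\le2^{s+11}\) by~\eqref{eq:small}.
\end{proof}

\begin{lemma}\label{lem:piece}
Let \(F\) be measurable, \(0<\eps<\mu(X\setminus F)\), and \(\theta,\delta>0\).
There are \(0<r<\delta\), a closed set \(H\), and a Borel \(f\colon X\to[-1;17]\) such that
\begin{enumerate}[label={\upshape (\alph*)},leftmargin=2pc]
\item \(f=-1\) outside \(H\), and \(P_rf\ge1/2\) on \(H\);
\item \(\int_H|f-1|\,d\mu\le\theta\);
\item \(\eps/4\le\mu(H\setminus F)\le\eps\).
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that \(\theta\le\eps/4\).
Let \(\gamma=\theta/32\), choose \(L>0\) with \(2^{11-L}\le\theta/2\), and take \(r<\delta\) and \(\Theta\) from Lemma~\ref{lem:spread}.
The function \(s\mapsto\mu(\{\Theta\ge s\}\setminus F)\) decreases from \(\mu(X\setminus F)\) to \(0\), and it drops by at most \(\gamma<\eps/2\) when \(s\) increases by \(L\).
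So we can fix \(s\) for which its value is in \([\eps/2;\eps]\).
Let \(H\) and \(f\) be given by Lemma~\ref{lem:erosion}; then (a) holds.
Splitting the domain at the level \(s+L\),
\[
\int_{\{\Theta\ge s\}}|f-1|\,d\mu\le16\gamma+2^{-s-L}\cdot2^{s+11}\le\theta.
\]
This gives (b).
As \(|f-1|=2\) outside \(H\), it also gives \(\mu(\{\Theta\ge s\}\setminus H)\le\eps/4\), and hence (c).
\end{proof}

\subsection{Putting the pieces together}

\begin{proposition}\label{prop:oscillation}
For every \(\delta>0\) there are Borel functions \(h_n\colon X\to[-1;1]\) that converge weakly to \(0\) and satisfy
\[
\forall n\ \forall x\in X\ \exists r\in(0;\delta)\ \bigl(|P_rh_n(x)|>1/68\bigr).
\]
\end{proposition}

\begin{proof}
Let \((\varphi_j)_{j\ge1}\) be dense in the unit ball of \(C(X)\), and let \(\Phi=(2^{-j}\varphi_j)_j\colon X\to\ell^2\), so that \(\|\Phi(x)\|\le1\).
Fix \(0<\eps<1\).
It suffices to find a Borel \(h\colon X\to[-17;17]\) such that \(\|\int h\Phi\,d\mu\|\le17\sqrt\eps\) and such that for each \(x\) there is \(r<\delta\) with \(|P_rh(x)|>1/4\).
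Dividing by \(17\) and letting \(\eps\to0\) then gives the sequence.

We recursively define radii \(r_i\), closed sets \(H_i\), functions \(f_i\), and open sets \(G_i\), for \(i\ge1\), so that
\begin{equation}\label{eq:cover}
F_i:=H_1\cup\dots\cup H_i\subseteq G_1\cup\dots\cup G_i.
\end{equation}
Let \(F_0=\emptyset\) and \(d(x,\emptyset)=\infty\).
At step \(i\), use compactness to choose \(0<\delta_i\le\delta\) so that every point within distance \(\delta_i\) of \(F_{i-1}\) belongs to \(\bigcup_{j<i}G_j\).
Choose \(\theta_i>0\) so that \(M_{r_j}\theta_i\le2^{-i}/12\) for all \(j<i\).
\begin{itemize}
\item
If \(\mu(X\setminus F_{i-1})>\eps\), let \(r_i,H_i,f_i\) be given by Lemma~\ref{lem:piece} for \(F_{i-1},\eps,\theta_i,\delta_i\).
\item
Otherwise let \(r_i=\delta_i/2\), \(H_i=X\), and \(f_i=1\); this is the last step.
\end{itemize}
In both cases put
\[
G_i=\{x\mid d(x,F_{i-1})>r_i\ \wedge\ P_{r_i}f_i(x)>1/3\}.
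\]
A point of \(H_i\) that is not in \(\bigcup_{j<i}G_j\) belongs to \(G_i\), so~\eqref{eq:cover} holds.
Every step but the last increases \(\mu(F_i)\) by at least \(\eps/4\), so the construction stops.
The sets \(G_i\) cover \(X\), and the sets \(Q_i=H_i\setminus F_{i-1}\) form a partition of \(X\) with \(\mu(Q_i)\le\eps\).

Let \(v_i=\int_{Q_i}f_i\Phi\,d\mu\).
By the usual greedy rule, choose signs \(\sigma_i=\pm1\) so that \(\langle\sigma_iv_i,\sum_{j<i}\sigma_jv_j\rangle\le0\), and let \(h=\sum_i\sigma_if_i\chi_{Q_i}\).
Then
\[
\Bigl\|\int h\Phi\,d\mu\Bigr\|^2\le\sum_i\|v_i\|^2\le17^2\sum_i\mu(Q_i)^2\le17^2\eps.
\]
Now let \(x\in G_i\).
The ball \(\Ball(x;r_i)\) misses \(F_{i-1}\), and on this ball
\[
\sigma_ih\ge f_i-\sum_{j>i}|f_j-1|\,\chi_{Q_j}.
\]
Indeed, equality holds on \(Q_i\), while on \(Q_j\) with \(j>i\) we have \(f_i=-1\) and \(\sigma_ih\ge-|f_j|\ge-1-|f_j-1|\).
By~\ref{P1},
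\[
\sigma_iP_{r_i}h(x)>\frac13-M_{r_i}\sum_{j>i}\theta_j\ge\frac14.\qedhere
\]
\end{proof}

\subsection{Avoiding a value}
For \(a\in(0;1)\) let \(\eta_a=\min(a,1-a)/1000\).
A measurable \(f\colon X\to[0;1]\) \markdef{avoids \(a\) below \(\delta\)} if
\[
\forall x\in X\ \exists r\in(0;\delta)\ \bigl(|P_rf(x)-a|>\eta_a\bigr),
\]
and a set does so if its characteristic function does.

\begin{lemma}\label{lem:open}
\begin{enumerate}[label={\upshape (\alph*)},leftmargin=2pc]
\item
Among the functions with values in \([0;1]\), those that avoid \(a\) below \(\delta\) form a weakly open set, and hence an \(L^1\)-open set.
\item
A set that avoids \(a\) below \(\delta\) for all rational \(a\in(0;1)\) and all rational \(\delta>0\) is quasi-dualistic.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If \(f\) avoids \(a\) below \(\delta\), then by compactness there are \(r_1,\dots,r_k<\delta\) with \(\min_x\max_i|P_{r_i}f(x)-a|>\eta_a\).
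By~\ref{P2} this inequality persists in a weak neighborhood of \(f\).

(b) Suppose \(\D_A(x)=a'\in(0;1)\), and pick a rational \(a\) with \(|a-a'|<\eta_a\).
By~\ref{P4}, \(|P_r\chi_A(x)-a|<\eta_a\) for all small \(r\).
So \(A\) does not avoid \(a\) below \(\delta\) when \(\delta\) is small.
\end{proof}

\begin{lemma}\label{lem:avoid}
Let \(U\) be open, \(a\in(0;1)\), and \(\delta,\eps>0\).
There is an open \(U'\) that avoids \(a\) below \(\delta\), with \(\Cl U'\subseteq U\) and \(\mu(U\setminus U')<\eps\).
\end{lemma}

\begin{proof}
Let \(t=\min(a,1-a)\) and \(\eta=\eta_a\).
Choose a continuous \(g\colon X\to[0;1]\) that vanishes outside a compact \(Z\subseteq U\) and has \(\int g\,d\mu>\mu(U)-\eps\).
Let \(\xi\colon X\to[0;1]\) be continuous, equal to \(1\) where \(|g-a|\le t/4\) and to \(0\) where \(|g-a|\ge t/2\).
Fix \(0<\rho<\delta\) such that \(d(x,y)<\rho\) implies \(|g(x)-g(y)|<\eta\).
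Take \((h_n)\) from Proposition~\ref{prop:oscillation}, applied to \(\rho\), and put
\[
f=g+\frac t2\,\xi h_n.
\]
This function has values in \([0;1]\) and vanishes outside \(Z\).
As \(\xi h_n\to0\) weakly, we can fix \(n\) so that \(\|P_\rho(\xi h_n)\|_\infty<\eta\) and \(\int f\,d\mu>\mu(U)-\eps\).

We check that \(f\) avoids \(a\) below \(\delta\).
If \(|g(x)-a|\ge3\eta\), then \(|P_\rho g(x)-a|\ge2\eta\), and so \(|P_\rho f(x)-a|>\eta\).
If \(|g(x)-a|<3\eta\), then on \(\Ball(x;\rho)\) we have \(|g-a|<4\eta\) and \(\xi=1\).
Taking \(r<\rho\) with \(|P_rh_n(x)|>1/68\), we get
\[
|P_rf(x)-a|>\frac t{136}-4\eta>\eta.
\]

It remains to replace \(f\) by a set.
Partition \(Z\) into finitely many Borel cells of small diameter, and in each cell \(Q\) choose a Borel subset of measure \(\int_Qf\,d\mu\).
This is possible as \(\mu\) is non-atomic.
Let \(A\) be the union of these subsets, so that \(\mu(A)>\mu(U)-\eps\).
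As the diameters tend to \(0\), the function \(\chi_A\) tends weakly to \(f\).
By Lemma~\ref{lem:open}(a) we may thus assume that \(A\) avoids \(a\) below \(\delta\).
By outer regularity there are open sets \(U'\supseteq A\) with \(\Cl U'\subseteq U\) and \(\mu(U'\setminus A)\) arbitrarily small.
A second application of Lemma~\ref{lem:open}(a) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:qdl}]
Enumerate the pairs of rationals in \((0;1)\times(0;\infty)\) as \((a_j,\delta_j)_{j\ge1}\).
Let \(U_0=U\) and \(\eps_0=\eps\).
Using Lemma~\ref{lem:avoid}, choose an open \(U_j\) that avoids \(a_j\) below \(\delta_j\), with
\[
\Cl U_j\subseteq U_{j-1}\qquad\text{and}\qquad\mu(U_{j-1}\setminus U_j)<2^{-j}\min_{i<j}\eps_i.
\]
Then choose \(\eps_j>0\) so that every \(A\) with \(\mu(A\triangle U_j)<\eps_j\) avoids \(a_j\) below \(\delta_j\).
The set \(K=\bigcap_{j\ge1}U_j=\bigcap_{j\ge1}\Cl U_j\) is compact, and \(\mu(U_i\setminus K)<\eps_i\) for every \(i\ge0\).
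It is quasi-dualistic by Lemma~\ref{lem:open}(b).
\end{proof}

For the coin-tossing measure the next result is due to~\cite{ACC}.

\begin{corollary}
If \(X\) is compact, then the quasi-dualistic sets are comeager in \(\MALG\).
\end{corollary}

\begin{proof}
The sets that avoid \(a\) below \(\delta\) form an open subset of \(\MALG\), which is dense by Lemma~\ref{lem:avoid} and outer regularity.
Apply Lemma~\ref{lem:open}(b).
\end{proof}

\section{The construction}\label{sec:construction}

We return to an arbitrary \(X\), and fix a nonempty open set \(O\) of finite measure.
A family \(\mathcal C\) of closed subsets of \(X\), with \(\emptyset\in\mathcal C\), is \markdef{ample} in \(O\) if for every open \(U\subseteq O\) and every \(\eps>0\) there is \(F\in\mathcal C\) with \(F\subseteq U\) and \(\mu(U\setminus F)<\eps\).
We shall use three examples:
\begin{itemize}
\item the quasi-dualistic compact sets, if \(\Cl O\) is compact (Theorem~\ref{th:qdl});
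\item the clopen sets, if \(X\) is zero-dimensional;
\item the finite unions of pairwise disjoint closed balls, for the Lebesgue measure on Euclidean \(\R^n\) (Vitali's covering theorem).
\end{itemize}

The goal is to turn a labelling of the binary tree into a closed set whose density follows the labels along each branch.
This is modelled on the offspring construction of~\cite[Section 3.4]{AC}.
In a general space the Cantor set carrying the branches has to be chosen with some care, since a ball may depend very discontinuously on its center.

\begin{lemma}\label{lem:Cantor}
There is a null set \(C\subseteq O\), homeomorphic to \(\Can\), such that \(\{O\cap\Ball(x;r)\mid x\in C\wedge r>0\}\) is totally bounded in \(\MALG\).
\end{lemma}

\begin{proof}
Let \((D_i)_i\) be a sequence of Borel sets that is dense in \(\MALG\).
For fixed \(x\) the sets \(O\cap\Ball(x;r)\) form a chain.
The distance between two of them is the difference of their measures, so they form a totally bounded family.
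Let \(Y_{n,N}\) be the set of all \(x\in O\) such that, for every rational \(r>0\), the set \(O\cap\Ball(x;r)\) is within \(2^{-n}\) of some \(D_i\) with \(i<N\).
These sets are Borel, and for fixed \(n\) they increase to \(O\).
Choose \(N_n\) with \(\mu(O\setminus Y_{n,N_n})\le2^{-n-2}\mu(O)\).
The Borel set \(\bigcap_nY_{n,N_n}\) has positive measure, so it is uncountable.
It therefore contains uncountably many pairwise disjoint copies of \(\Can\), and we let \(C\) be a null one.
This works, since \(O\cap\Ball(x;r)\) is the limit in \(\MALG\) of the corresponding sets for rational radii increasing to \(r\).
\end{proof}

\begin{theorem}\label{th:template}
Let \(\mathcal C\) be ample in \(O\).
There are an embedding \(\iota\colon\Can\to O\) with null range \(C\), radii \(\rho_n\downarrow0\), and for each \(\psi\colon\Seq\to[0;1]\) a closed set \(K_\psi\) with \(C\subseteq K_\psi\subseteq O\), such that the following hold.
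\begin{enumerate}[label={\upshape (\alph*)},leftmargin=2pc]
\item
For every \(y\in\Can\),
\[
\underline{\D}_{K_\psi}(\iota(y))=\liminf_n\psi(y\res n),\qquad\overline{\D}_{K_\psi}(\iota(y))=\limsup_n\psi(y\res n).
\]
\item
Every point outside \(C\) has a neighborhood in which \(K_\psi\) coincides with a member of \(\mathcal C\).
\item
If \(\psi\) and \(\psi'\) agree on all sequences of length \(<n\), then \(K_\psi\triangle K_{\psi'}\) is contained in \(V_n=\{x\mid d(x,C)<\rho_n\}\).
Moreover \(\mu(V_n)\to0\).
\end{enumerate}
\end{theorem}

\begin{proof}
Let \(\iota\) be a homeomorphism onto the set \(C\) of Lemma~\ref{lem:Cantor}, and let \(C_s\) be the image of \(\Nbhd_s\).
Once \(\rho_n\) is chosen, put \(\beta_n=\inf_{x\in C}\mu(\Ball(x;\rho_n))\).
This number is positive, because \(C\) is covered by finitely many balls of radius \(\rho_n/2\).
As \(C\) is compact and null, we can recursively choose a strictly decreasing sequence \(\rho_n\to0\) such that \(V_0\subseteq O\) and
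\begin{enumerate}[label={\upshape (\roman*)},leftmargin=2.5pc]
\item \(d(C_s,C_t)>2\rho_n\) for distinct \(s,t\) of length \(n+1\);
\item \(\mu(V_{n+1})\le2^{-n}\beta_n\);
\item \(\{x\mid d(x,C)=\rho_n\}\) is null.
\end{enumerate}
For \(\lh s=n\) let
\[
V_s=\{x\mid d(x,C_s)<\rho_n\},\qquad W_s=\{x\in V_s\mid d(x,C)>\rho_{n+1}\}.
\]
By (i), \(V_n\) is the disjoint union of the \(V_s\) with \(\lh s=n\).
The sets \(W_s\), for \(s\in\Seq\), are open and pairwise disjoint.

\begin{claim}
For \(\lh s=n\) and \(q\in[0;1]\) there is \(K_{s,q}\in\mathcal C\), contained in \(W_s\), such that for every ball \(B\) centered in \(C\)
\[
\bigl|\mu(K_{s,q}\cap B)-q\,\mu(W_s\cap B)\bigr|\le2^{-n}\beta_{n+1}.
\]
\end{claim}

\begin{proof}[Proof of the Claim]
Let \(\eps=2^{-n}\beta_{n+1}/4\).
Choose finitely many Borel sets such that each \(O\cap B\) is within \(\eps\) of one of them.
They cut \(W_s\) into finitely many cells.
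Let \(A\subseteq W_s\) be a Borel set containing the proportion \(q\) of the measure of each cell.
Then \(|\mu(A\cap B)-q\,\mu(W_s\cap B)|\le2\eps\) for all our balls \(B\).
Take an open \(U\) with \(A\subseteq U\subseteq W_s\) and \(\mu(U\setminus A)<\eps\), and then \(K_{s,q}\in\mathcal C\) inside \(U\) with \(\mu(U\setminus K_{s,q})<\eps\).
\end{proof}

Fix such sets once and for all, and define
\[
K_\psi=C\cup\bigcup_{s\in\Seq}K_{s,\psi(s)}.
\]
Property (c) is immediate.
A point outside \(C\) has a neighborhood that misses some \(V_n\), and hence meets only finitely many of the sets \(K_{s,\psi(s)}\).
These are closed and pairwise disjoint, so \(K_\psi\) is closed and (b) holds.

For (a), let \(B=\Ball(\iota(y);r)\) with \(\rho_{n+1}<r\le\rho_n\).
Then \(B\subseteq V_{y\res n}\), and \(B\cap V_{n+1}\subseteq V_{y\res(n+1)}\) by (i).
So by (iii), up to a null set, \(B\) is the disjoint union of its intersections with \(W_{y\res n}\), \(W_{y\res(n+1)}\), and \(V_{n+2}\).
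Apply the Claim to the first two and (ii) to the third.
As \(\mu(B)\ge\beta_{n+1}\ge\beta_{n+2}\), we obtain
\[
\Bigl|\frac{\mu(K_\psi\cap B)}{\mu(B)}-(1-\lambda)\,\psi(y\res n)-\lambda\,\psi(y\res(n+1))\Bigr|\le2^{1-n},
\]
where \(\lambda=\mu(B\cap V_{n+1})/\mu(B)\in[0;1]\).
Hence the lower and upper densities lie between \(\liminf_n\psi(y\res n)\) and \(\limsup_n\psi(y\res n)\).
Both bounds are attained, since for \(r=\rho_n\) we have \(\lambda\le2^{-n}\) by (ii).
\end{proof}

\section{The main result}\label{sec:main}

\subsection{Prescribing the intermediate densities}
In this subsection we assume that some point of \(X\) has a compact neighborhood.
This holds if \(X\) is locally compact and, by Baire's theorem, if \(X\) is \(\sigma\)-compact.
Fix a nonempty open \(O\) with compact closure, and apply Theorem~\ref{th:template} to the family of quasi-dualistic compact sets.
Then every \(K_\psi\) is compact and has no sharp points outside \(C\).
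Let
\[
c\colon\Can\to[0;1],\qquad c(y)=\sum_{i\ge0}y(2i)\,2^{-i-1}.
\]

\begin{lemma}\label{lem:label}
For every \(\Gd\) set \(G\subseteq\Can\times\Can\) there is a map \(z\mapsto K_z\) on \(\Can\), continuous both into \(\KK(X)\) and into \(\MALG\), such that \(\Sharp(K_z)\subseteq C\) and
\begin{align*}
(z,y)\in G&\ \Rightarrow\ \D_{K_z}(\iota(y))=c(y),\\
(z,y)\notin G&\ \Rightarrow\ \iota(y)\text{ is blurry for }K_z.
\end{align*}
\end{lemma}

\begin{proof}
Write \(G\) as the intersection of open sets \(\Can\times\Can=G_0\supseteq G_1\supseteq\cdots\).
For \(z\in\Can\) and \(\lh s=n\), let \(\ell=\ell(z,s)\) be the largest number \(\le n\) such that \(\Nbhd_{z\res n}\times\Nbhd_s\subseteq G_\ell\).
Put
\[
\psi_z(s)=(1-2^{-\ell})\,c(s\conc0^{(\omega)})+2^{-\ell}\,(n\bmod2),
\]
and let \(K_z=K_{\psi_z}\).
The sequence \(\ell(z,y\res n)\) is nondecreasing in \(n\), and it is unbounded exactly when \((z,y)\in G\).
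In that case \(\psi_z(y\res n)\to c(y)\).
Otherwise it has an eventual value \(\ell\), and \((\psi_z(y\res n))_n\) has two limit points at distance \(2^{-\ell}\).
The two implications now follow from Theorem~\ref{th:template}(a).

If \(z\res n=z'\res n\), then \(K_z\) and \(K_{z'}\) both contain \(C\) and agree outside \(V_n\), by Theorem~\ref{th:template}(c).
So their Hausdorff distance is at most \(\rho_n\), and their distance in \(\MALG\) is at most \(\mu(V_n)\).
\end{proof}

\begin{theorem}\label{th:uniform}
For every analytic \(R\subseteq\Can\times(0;1)\) there is a map \(z\mapsto K_z\) on \(\Can\), continuous both into \(\KK(X)\) and into \(\MALG\), such that for all \(z\)
\[
\ran\D_{K_z}=R_{(z)}\cup\{0,1\}.
\]
\end{theorem}

\begin{proof}
The set of all \((z,v)\in\Can\times\Can\) with \(\sum_iv(i)2^{-i-1}\in R_{(z)}\cup\{0,1\}\) is analytic, so it is the projection of a \(\Gd\) set \(T\subseteq(\Can)^3\).
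Let \(G=\{(z,v\oplus p)\mid(z,v,p)\in T\}\).
Then \(c\) maps \(G_{(z)}\) onto \(R_{(z)}\cup\{0,1\}\), and Lemma~\ref{lem:label} applies.
\end{proof}

\begin{theorem}\label{th:main}
Let \((X,d,\mu)\) be a non-atomic Polish measure space in which some point has a compact neighborhood.
For \(S\subseteq(0;1)\) the following are equivalent:
\begin{enumerate}[label={\upshape (\alph*)},leftmargin=2pc]
\item \(S\) is analytic;
\item \(\ran\D_K=S\cup\{0,1\}\) for some compact \(K\);
\item \(\ran\D_U=S\cup\{0,1\}\) for some open \(U\);
\item \(\ran\D_A\cap(0;1)=S\) for some measurable \(A\).
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{th:uniform} with \(R=\Can\times S\) shows that (a) implies (b).
To get (c) from (a), apply this to \(\{1-a\mid a\in S\}\) and take the complement.
Each of (b) and (c) implies (d), and (d) implies (a) by Lemma~\ref{lem:Borel}.
\end{proof}

We can also prescribe how many times each value is taken.

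\begin{theorem}\label{th:Borel}
Let \(B\) be a Borel subset of a Polish space, and let \(f\colon B\to(0;1)\) be Borel.
There are a compact \(K\subseteq X\) and a Borel isomorphism \(\tau\colon B\to\Sharp(K)\) such that \(\D_K\circ\tau=f\) and \(0,1\in\ran\D_K\).
In particular, if \(S\subseteq(0;1)\) is Borel, then the set \(K\) in Theorem~\ref{th:main} can be chosen so that each value in \(S\) is taken at exactly one point.
\end{theorem}

\begin{proof}
Add two new points to \(B\), obtaining \(B'\), and let \(f\) take the values \(0\) and \(1\) on them.
Let \(v\colon B'\to\Can\) be a Borel map such that \(v(b)\) is a binary expansion of \(f(b)\).
The graph of \(v\) is Borel, so there are a closed \(F\subseteq\Baire\) and a continuous bijection \(p\mapsto(b_p,v(b_p))\) from \(F\) onto this graph~\cite[Theorem 13.7]{Kec}.
Fix an embedding \(j\colon\Baire\to\Can\).
Then \(p\mapsto y_p=v(b_p)\oplus j(p)\) is an embedding of \(F\), so its range \(Y\) is \(\Gd\), and \(c(y_p)=f(b_p)\).
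Apply Lemma~\ref{lem:label} to \(G=\Can\times Y\), and let \(K\) be any of the sets \(K_z\).
The map \(b_p\mapsto\iota(y_p)\) is a Borel isomorphism onto its range by the Lusin--Souslin theorem, and its restriction to \(B\) is the required \(\tau\).
For the last assertion let \(f\) be the identity on \(S\).
\end{proof}

\subsection{Solid sets}
We drop the assumption on compact neighborhoods.
We need the following result of~\cite[Section 7]{ACC}: for the Lebesgue measure on Euclidean \(\R^n\), a solid set that is neither null nor co-null has density \(1/2\) at some point.

\begin{theorem}\label{th:solid}
Let \(S\subseteq(0;1)\).
\begin{enumerate}[label={\upshape (\alph*)},leftmargin=2pc]
\item
If \(X\) is zero-dimensional and \(S\) is analytic, then there is a solid closed set \(A\) with \(\ran\D_A=S\cup\{0,1\}\).
\item
For the Lebesgue measure on Euclidean \(\R^n\), \(n\ge1\), there is a solid set \(A\) with \(\ran\D_A=S\cup\{0,1\}\) if and only if \(S\) is analytic and \(1/2\in S\).
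In that case \(A\) can be taken to be compact.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions in (b) are necessary by Lemma~\ref{lem:Borel} and the result just quoted.
For the constructions we label the tree in the manner of~\cite[Theorem 5.1]{AC}.
Let \(p\colon\Baire\to S\cup\{0,1\}\) be a continuous surjection, and set
\[
\psi\bigl(0^{(k_0)}\conc1\conc\cdots\conc0^{(k_{j-1})}\conc1\conc0^{(k)}\bigr)=p(k_0,\dots,k_{j-1},0,0,\dots).
\]
Along a branch with finitely many \(1\)s the labels are eventually constant.
Along \(0^{(k_0)}\conc1\conc0^{(k_1)}\conc1\conc\cdots\) they converge to \(p(k_0,k_1,\dots)\).
So for any ample family, the density of \(K_\psi\) exists at every point of \(C\), and its values there form the set \(S\cup\{0,1\}\).

For (a) use the clopen sets; then the density is \(0\) or \(1\) outside \(C\).
For (b) let \(O\) be bounded and use the finite unions of pairwise disjoint closed balls; then the density is \(0\), \(1/2\), or \(1\) outside \(C\).
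\end{proof}

\section{Projective subsets of \texorpdfstring{\(\KK(X)\)}{K(X)} and \texorpdfstring{\(\MALG\)}{MALG}}

For \(S\subseteq(0;1)\), let \(\Rng(S)\) be the family of all \(A\) with \(\ran\D_A\cap(0;1)=S\).
The next result extends~\cite[Theorem 6.3]{AC}, and its uncountable case follows the idea of~\cite[Theorem 5.5]{AC}.

\begin{theorem}\label{th:range}
Suppose that some point of \(X\) has a compact neighborhood, and let \(S\subseteq(0;1)\) be analytic.
Both in \(\KK(X)\) and in \(\MALG\), the set \(\Rng(S)\) is \(\bPi^1_1\)-complete if \(S\) is empty, \(2\)-\(\bSigma^1_1\)-complete if \(S\) is nonempty and countable, and \(\bPi^1_2\)-complete if \(S\) is uncountable.
\end{theorem}

\begin{proof}
Membership in \(\Rng(S)\) is the conjunction of
\[
\forall x\ \forall a\in(0;1)\ \bigl(\D_A(x)=a\Rightarrow a\in S\bigr)\qquad\text{and}\qquad\forall a\in S\ \exists x\ \bigl(\D_A(x)=a\bigr).
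\]
By Lemma~\ref{lem:Borel} both conditions are \(\bPi^1_2\).
If \(S\) is countable, the first is \(\bPi^1_1\) and the second is \(\bSigma^1_1\).
If \(S\) is empty, the second is void.

For hardness, let \(P\subseteq\Can\) be in the relevant pointclass.
By Theorem~\ref{th:uniform} it is enough to find an analytic \(R\subseteq\Can\times(0;1)\) such that \(z\in P\Leftrightarrow R_{(z)}=S\).
\begin{itemize}
\item
If \(S=\emptyset\), let \(R=(\Can\setminus P)\times\{1/2\}\).
\item
If \(S\) is nonempty and countable, write \(P=Q_1\setminus Q_2\) with \(Q_1,Q_2\) analytic.
Pick \(a\in(0;1)\setminus S\), and let \(R=(Q_1\times S)\cup(Q_2\times\{a\})\).
\item
If \(S\) is uncountable, write \(P=\{z\mid\forall y\in\Can\ (z,y)\in Q\}\) with \(Q\) analytic.
Fix an embedding \(j\colon\Can\to S\), and let
\[
R=\bigl(\Can\times(S\setminus\ran j)\bigr)\cup\{(z,j(y))\mid(z,y)\in Q\}.\qedhere
\]
\end{itemize}
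\end{proof}

\begin{remark}
Under the same hypothesis, Lemma~\ref{lem:Borel} and Theorem~\ref{th:main} show that \(\{(K,a)\in\KK(X)\times(0;1)\mid a\in\ran\D_K\}\) is a universal set for the analytic subsets of \((0;1)\).
\end{remark}

Theorem~\ref{th:template} holds in every non-atomic Polish measure space.
Compactness is essential only in Section~\ref{sec:qdl}, where it makes the estimates uniform in the center of the ball.
A positive answer to the following question would therefore give the conclusion of Theorem~\ref{th:main} in all such spaces, with ``closed'' in place of ``compact''.

\begin{question}\label{q:Polish}
Does every non-atomic Polish measure space have a nonempty open set of finite measure in which the quasi-dualistic closed sets are ample?
\end{question}

\begin{thebibliography}{ACC19}

\bibitem[AC17]{AC}
A.~Andretta and R.~Camerlo, \emph{Analytic sets of reals and the density function in the Cantor space}, arXiv:1705.02285 (2017). Statement numbers refer to this version.

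\bibitem[ACC19]{ACC}
A.~Andretta, R.~Camerlo, and C.~Costantini, \emph{Lebesgue density and exceptional points}, Proc. London Math. Soc. \textbf{118} (2019); arXiv:1510.04193.

\bibitem[Kec95]{Kec}
A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem[Kur12]{Kur}
O.~Kurka, \emph{Optimal quality of exceptional points for the Lebesgue density theorem}, Acta Math. Hungar. \textbf{134} (2012); arXiv:1105.4634.

\bibitem[Mor00]{Mor}
S.~Morris, \emph{Contagion}, Rev. Econom. Stud. \textbf{67} (2000), 57--78.

\bibitem[Sze11]{Sze}
A.~Szenes, \emph{Exceptional points for Lebesgue's density theorem on the real line}, Adv. Math. \textbf{226} (2011); arXiv:math/0702432.

\end{thebibliography}

\end{document}
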